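# Exact local distribution of the almost Mathieu spectral measure via spectral gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, You and Zhou determined the local distribution of the spectral measures of the subcritical almost Mathieu operator with Diophantine frequency, at every energy and every phase. We give a short proof of their theorem that uses no KAM scheme, almost reducibility or subordinacy theory. Lagrange interpolation for the Aubry dual at complex energies gives the exponential size of the spectral gaps. Kotani theory and Craig's product formula then give the measure, through one formula that is uniform in the energy.

## 1. Introduction

The concentration of a finite Borel measure $\mu$ on $\mathbb R$ near a point $E$ is measured by its local dimensions $\underline D\mu(E)$ and $\overline D\mu(E)$. These are the lower and upper limits of $\ln\mu(E-\epsilon,E+\epsilon)/\ln\epsilon$ as $\epsilon\to0$. If $\mu$ is absolutely continuous, both equal $1$ at $\mu$-almost every point, and the question is what happens elsewhere.

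We consider this question for the almost Mathieu operator on $\ell^2(\mathbb Z)$,
$$(H_\theta u)(n)=u(n+1)+u(n-1)+2\lambda\cos2\pi(\theta+n\alpha)\,u(n).$$
Throughout, $0<\lambda<1$ and $h=-\ln\lambda$. We write $\|w\|=\operatorname{dist}(w,\mathbb Z)$ for $w\in\mathbb C$, and assume that $\alpha$ is Diophantine: $\|n\alpha\|\ge\kappa|n|^{-\tau}$ for $n\ne0$. Let $\Sigma$ be the spectrum, and let $\mu_\theta$ be the sum of the spectral measures of $\delta_0$ and $\delta_1$. The integrated density of states $\mathcal N$ is the distribution function of $\frac12\int_0^1\mu_\theta\,d\theta$.

### 1.1. Exact local distribution

Answering a question of Tang and Kohmoto [TK], Li, You and Zhou [LYZ] showed that the behavior of $\mu_\theta$ at $E\in\Sigma$ is governed by
$$d_k=\|\mathcal N(E)-k\alpha\|,\qquad \delta=\limsup_{|k|\to\infty}\frac{-\ln d_k}{|k|}.$$
We call $E$ *labelled* if $d_k=0$ for some $k\in\mathbb Z$.

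**Theorem 1.1** ([LYZ]). *Let $E\in\Sigma$ and $\theta\in\mathbb R$. If $E$ is labelled, both local dimensions of $\mu_\theta$ at $E$ equal $1/2$. Otherwise $\overline D\mu_\theta(E)=1$, while $\underline D\mu_\theta(E)$ equals $1$ if $\delta\le h$ and $(2-h/\delta)^{-1}$ if $h<\delta\le\infty$.*

Negative couplings are covered by replacing $\theta$ with $\theta+1/2$.

Theorem 1.1 follows from the main theorem of [LYZ], which we state next. Fix $0<h_0<h$. List the *resonances*, that is, the integers $\ell$ with $d_\ell\le e^{-h_0|\ell|}$, as $\ell_0=0,\ell_1,\ell_2,\dots$ in order of increasing modulus. For $s\ge1$ put $n_s=|\ell_s|$ and $\eta_s=-n_s^{-1}\ln d_{\ell_s}$.

**Theorem 1.2** ([LYZ]). *Let $E\in\Sigma$. There is $C=C(\lambda,\alpha,E)$ such that the following hold as $\epsilon\to0$, uniformly in $\theta\in\mathbb R$.*

1. *If $E$ is not labelled and $\delta\ge h$, then $\mu_\theta(E-\epsilon,E+\epsilon)=\epsilon^{f(\epsilon)+o(1)}$. For $T=\ln(1/\epsilon)\in[hn_s,hn_{s+1}]$, the exponent is $f(\epsilon)=1$ if $\eta_s\le h$. If $\eta_s>h$, it is*
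$$f(\epsilon)=\begin{cases}\dfrac12+\dfrac{hn_s}{2T},&T\le(2\eta_s-h)n_s,\\[3mm] \dfrac1{1-b_s}-\dfrac{b_s}{1-b_s}\,\dfrac{hn_{s+1}}{T},&T\ge(2\eta_s-h)n_s,\end{cases}\qquad b_s=\frac{(\eta_s-h)n_s}{hn_{s+1}-\eta_sn_s}.$$
2. *If $E$ is not labelled and $\delta<h$, then $\epsilon/2\pi\le\mu_\theta(E-\epsilon,E+\epsilon)\le C\epsilon$.*
3. *If $E$ is labelled, then $\epsilon^{1/2+o(1)}\le\mu_\theta(E-\epsilon,E+\epsilon)\le C\epsilon^{1/2}$.*

The lower bound in (2) is $\epsilon^{1+o(1)}$ in [LYZ]. That paper also has results on general analytic potentials, which we do not consider.

### 1.2. A uniform formula and the spectral gaps

Up to factors $\epsilon^{o(1)}$, the three cases are instances of one formula.

**Theorem 1.3.** *As $\epsilon\to0$, uniformly in $E\in\Sigma$ and $\theta\in\mathbb R$,*
$$\mu_\theta(E-\epsilon,E+\epsilon)=\epsilon^{1+o(1)}\sup_{k\in\mathbb Z}\ \min\left\{\Big(\frac{\lambda^{|k|}}{\epsilon}\Big)^{1/2},\ \frac{\lambda^{|k|}}{d_k}\right\}.$$

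The number $\lambda^{|k|}$ enters as the length of a gap. Let $G_k=\{t\in\mathbb R:\mathcal N(t)\equiv k\alpha \bmod 1\}$. For $k\ne0$ this is an interval $[E_k^-,E_k^+]$ of length $\gamma_k\ge0$. The set $G_0$ consists of two closed half-lines, ending at $E_0^-=\min\Sigma$ and $E_0^+=\max\Sigma$. We put $\gamma_0=1$.

**Theorem 1.4** ([AJ10, LYZZ, GYZ]). *Every $\gamma_k$ is positive, and $\gamma_k=\lambda^{|k|}e^{o(|k|)}$ as $|k|\to\infty$.*

Positivity is due to Avila and Jitomirskaya [AJ10], the sharp upper bound to Leguil, You, Zhao and Zhou [LYZZ], and the sharp lower bound to Ge, You and Zhou [GYZ]. Much of the difficulty lies in this theorem, so we prove it here rather than quote it.

Before [LYZ], the uniform $1/2$-Hölder bound for $\mu_\theta$ was known from [AJ11]. The proof in [LYZ] combines Avila's almost reducibility theorem [Av], the quantitative KAM scheme of [GYZ], power-law subordinacy, and a separate argument for recovering lower bounds from the Borel transform.

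The work closest to our Section 5 is that of Wang and Zhou [WZ]. They use the product formula to obtain square-root envelopes for the spectral density, and they take the geometry of the gaps from almost reducibility. They also use a lower bound on the density to keep the zero of the Borel transform away from the ends of each fixed gap. Proposition 5.1 contains a version of that argument with a loss subexponential in the label, which is what Theorem 1.2 requires.

### 1.3. Ideas of the proof

At a non-real energy the Weyl solution is an exact Bloch wave, so the dual operator has an exact eigenvector at a complex phase. The imaginary part of that phase cuts off all distant resonances. No induction on scales is therefore needed.

Near $G_k$ the eigenvector is concentrated near the sites $0$ and $k$. Interpolation through these two sites bounds $\gamma_k$ from above, and reflection about $k/2$ bounds it from below. Once the gaps are known, only one factor of the product formula matters at any given scale.

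The tools have well-known sources. The complex Floquet exponent is that of Johnson and Moser [JM]. The interpolation method is Jitomirskaya's [Ji], as refined in [AJ09, AJ10]. The reflection and Wronskian argument descends from [JS, Pu, JL]. The zero count in Lemma 3.3 is Backlund's classical device, and the separation of gaps by Hölder continuity follows [LYZZ].

## 2. Preliminaries

Unless stated otherwise, $c,C>0$ depend only on $\lambda$ and $\alpha$ and may change from line to line. Sections 2.1–2.3 list all the spectral theory that we quote; see [DF] for a textbook account.

### 2.1. The Lyapunov exponent

The function $\mathcal N$ is continuous, and $d\mathcal N$ has support $\Sigma$. By gap labelling, $\mathbb R\setminus\Sigma\subset\bigcup_kG_k$. The Lyapunov exponent satisfies the Thouless formula
$$L(z)=\int\ln|t-z|\,d\mathcal N(t)\ge0,$$
and $L=0$ on $\Sigma$ [BJ]. By upper semicontinuity, $L(z)\to0$ as $\operatorname{dist}(z,\Sigma)\to0$.

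### 2.2. Aubry duality

For $\xi\in\mathbb C$ let
$$(\widehat H_\xi\psi)_y=\lambda(\psi_{y+1}+\psi_{y-1})+2\cos2\pi(\xi+y\alpha)\,\psi_y.$$
For real $\xi$ its spectrum is $\Sigma$, and its Lyapunov exponent on $\Sigma$ is $h$ [BJ]. For each $E\in\Sigma$ there are a real $\xi$ and a solution of $\widehat H_\xi\psi=E\psi$ with $\|\psi\|_\infty=\psi_0=1$. This is a compactness statement [AJ10, Theorem 3.3].

By unique ergodicity, the Lyapunov exponent bounds the growth of transfer matrices uniformly in the phase [Fu]. A bound at one fixed length survives small complex perturbations. Compactness and submultiplicativity thus give the following.

For each $\sigma>0$ there are $C_\sigma,\rho_\sigma>0$ such that, if $\operatorname{dist}(z,\Sigma)\le\rho_\sigma$ and $|\operatorname{Im}\xi|\le\rho_\sigma$, then
$$\|\widehat A_J\|\le C_\sigma e^{(h+\sigma)|J|},\qquad |Q_J|\le C_\sigma e^{\sigma|J|}\tag{2.1}$$
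for every finite interval $J\subset\mathbb Z$. Here $\widehat A_J$ is the transfer matrix of $\widehat H_\xi\psi=z\psi$ across $J$, and $Q_J=\det(\widehat H_\xi-z)|_J$ is $\pm\lambda^{|J|}$ times one of its entries.

### 2.3. The product formula

Let $m^\pm$ be the half-line Weyl functions. Then
$$M_\theta(z):=\int\frac{d\mu_\theta(t)}{t-z}=\frac{m^+m^--1}{m^++m^-}.$$
Since $L=0$ on $\Sigma$, Kotani theory [Si] shows that $m^-=-\overline{m^+}$ and $\operatorname{Im}m^+>0$ at $t+i0$, for a.e. $\theta$ and a.e. $t\in\Sigma$. For such $\theta$ and $t$,
$$M_\theta(t+i0)=i\,\frac{1+|m^+|^2}{2\operatorname{Im}m^+}\in i[1,\infty).\tag{2.2}$$

Inside a gap, $M_\theta$ is real and increasing. Its argument is therefore $\pi$ to the left of some point $x_k=x_k(\theta)\in G_k$ and $0$ to the right. The exponential Herglotz representation gives Craig's formula [Cr]: for a.e. $\theta$ and all $z\in\mathbb C_+$,
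$$|M_\theta(z)|=\frac{2}{|(z-E_0^-)(z-E_0^+)|^{1/2}}\prod_{k\ne0}\frac{|z-x_k|}{|(z-E_k^-)(z-E_k^+)|^{1/2}}.\tag{2.3}$$

### 2.4. Products of sines

**Lemma 2.1.** *Let $J$ be an interval of at most $3n$ integers, possibly with one point removed. Uniformly in $J$ and $w\in\mathbb C$,*
$$\prod_{j\in J}|2\sin\pi(w+j\alpha)|\ge e^{-o(n)}\min\Big\{1,\ \min_{j\in J}\|w+j\alpha\|\Big\}.$$

*Proof.* Put $a=\frac12\kappa(3n)^{-\tau}$ and $F(t)=\ln\big(2\sin\pi\max\{\|t\|,a\}\big)$. Then $F\le\ln2$, $\int_0^1F\ge0$, and $F$ has variation $O(\ln n)$. Koksma's inequality and the discrepancy bound for Diophantine rotations [KN, Chapter 2] give
$$\sum_{j\in J}F(\operatorname{Re}w+j\alpha)\ge-O(n^{1-c}\ln n).$$
At most one $j\in J$ has $\|\operatorname{Re}w+j\alpha\|<a$. Its factor is at least $\|w+j\alpha\|$, and every other factor is at least $e^{F(\operatorname{Re}w+j\alpha)}$. ∎

## 3. Dual eigenvectors at complex energies

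### 3.1. Bloch waves

For $z\in\mathbb C_+$ define, with the principal branch of the logarithm,
$$\xi(z)=\frac12+\frac1{2\pi i}\int\log(t-z)\,d\mathcal N(t),\qquad\text{so that}\quad\operatorname{Im}\xi(z)=-\frac{L(z)}{2\pi}.$$

**Lemma 3.1.** *There is a nowhere vanishing analytic function $\phi(\theta)=\sum_y\psi_ye^{-2\pi iy\theta}$ on $\mathbb R/\mathbb Z$, with winding number zero, such that $\widehat H_{\xi(z)}\psi=z\psi$. Moreover,*
$$\operatorname{dist}(z,\Sigma)\le2\sinh L(z),\tag{3.1}$$
$$\operatorname{Im}z\,\|\psi\|_2^2=2\sinh L(z)\sum_y\sin2\pi(\operatorname{Re}\xi(z)+y\alpha)\,|\psi_y|^2.\tag{3.2}$$

*Proof.* The Weyl function $m(\theta)=\langle\delta_1,(H_\theta|_{[1,\infty)}-z)^{-1}\delta_1\rangle$ is analytic in $\theta$, takes values in $\mathbb C_+$, and satisfies
$$m(\theta)+m(\theta-\alpha)^{-1}=2\lambda\cos2\pi\theta-z.$$
We have $\int\log m\,d\theta=-\int\log(t-z)\,d\mathcal N$. Indeed, both sides are holomorphic in $z$, have real part $-L(z)$, and have imaginary part tending to $\pi/2$ as $z\to i\infty$.

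As $\alpha$ is Diophantine, the equation $\chi(\theta+\alpha)-\chi(\theta)=\log m(\theta)-\int\log m$ has an analytic periodic solution. Put $\phi=e^\chi$ and $\xi=\xi(z)$. Then $-m(\theta)=e^{-2\pi i\xi}\phi(\theta+\alpha)/\phi(\theta)$, so
$$e^{-2\pi i\xi}\phi(\theta+\alpha)+e^{2\pi i\xi}\phi(\theta-\alpha)+2\lambda\cos(2\pi\theta)\phi(\theta)=z\phi(\theta).$$
In Fourier coefficients this is $\widehat H_\xi\psi=z\psi$. The bound $\|\widehat H_\xi-\widehat H_{\operatorname{Re}\xi}\|\le2\sinh L(z)$ gives (3.1). Pairing the eigenvalue equation with $\psi$ and taking imaginary parts gives (3.2). ∎

We normalize $\psi=\psi(z)$ by $\|\psi\|_\infty=1$, and call $p$ a *peak* if $|\psi_p|=1$.

### 3.2. Interpolation

Let $R_n(\zeta,z)=\det(\widehat H_\zeta-z)|_{[-n,n]}$. This is an even trigonometric polynomial in $\zeta$ with leading term $e^{2\pi i(2n+1)\zeta}$. Hence it is a monic polynomial of degree $2n+1$ in $2\cos2\pi\zeta$. For any $2n+2$ nodes $\zeta_j$ with distinct values of $\cos2\pi\zeta_j$, comparison of leading coefficients in Lagrange's formula gives
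$$1\le\sum_j\frac{|R_n(\zeta_j,z)|}{\prod_{l\ne j}|2\sin\pi(\zeta_j-\zeta_l)|\,|2\sin\pi(\zeta_j+\zeta_l)|}.\tag{3.3}$$

On the other hand, a bounded solution makes $R_n$ small. Suppose that $\widehat H_\xi\psi=z\psi$ and $\|\psi\|_\infty\le1$. For $a\le y\le b$, Cramer's rule gives
$$|Q_{[a,b]}\psi_y|\le\lambda^{y-a+1}|Q_{[y+1,b]}|+\lambda^{b-y+1}|Q_{[a,y-1]}|.$$
Therefore, whenever (2.1) applies,
$$|\psi_y|\,|R_n(\xi+(y+j)\alpha,z)|\le2C_\sigma e^{2\sigma n}\lambda^{n-|j|},\qquad|j|\le n.\tag{3.4}$$

Call $\zeta$ *$n$-singular at $z$* if $|R_n(\zeta+j\alpha,z)|\le e^{-hn/10}$ for all $|j|\le4n/5$.

Fix $0<\rho<1/2$ so small that $\operatorname{dist}(z,\Sigma)\le\rho$ implies $L(z)\le1$ and allows (2.1), with $\sigma=h/100$, both at $\xi(z)$ and at real phases. For such $z$ and these phases, (3.4) and the trivial bound $|\partial_zR_n|\le C^n$ give a constant $C_1$ with the following property for all large $n$:
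$$|\psi_y|\ge e^{-hn/40}\ \Longrightarrow\ \xi+y\alpha\text{ is $n$-singular at every $z'$ with }|z'-z|\le e^{-C_1n}.\tag{3.5}$$

**Lemma 3.2.** *Let $n$ be large, and let $\zeta,\zeta'$ be $n$-singular at the same $z$. Then for some $|m|\le2n$, one of*
$$\|\zeta+\zeta'+m\alpha\|,\qquad\|\zeta-\zeta'+m\alpha\|,\qquad\|2\zeta+m\alpha\|$$
*is at most $e^{-hn/50}$.*

*Proof.* Suppose not. Take the nodes $\zeta+j\alpha$ for $j\in J=\{|j|\le4n/5\}$, and $\zeta'+j\alpha$ for $j\in J'=\pm\{1,\dots,2n+2-|J|\}$. Note that $J'\subset J$. At most one $|m|\le2n$ has $\|2\zeta'+m\alpha\|<n^{-2\tau}$, and we choose the sign so that this $m$ is not in $J'+J'$.

Each denominator in (3.3) consists of four products as in Lemma 2.1. In each product the minimum is at least $e^{-hn/50}$. In the product of differences within one family of nodes, it is at least $cn^{-\tau}$. Thus (3.3) gives
$$1\le(2n+2)\,e^{-hn/10+3hn/50+o(n)},$$
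which is false for large $n$. ∎

### 3.3. Location of the eigenvector

**Lemma 3.3.**

(a) *The function $\xi$ extends to $\overline{\mathbb C_+}$ and is Hölder continuous on bounded sets, with $2\xi(E)=1-\mathcal N(E)-iL(E)/\pi$ for real $E$. Moreover,*
$$\operatorname{dist}(G_j,G_k)\ge c\max\{|j|,|k|\}^{-C},\qquad j\ne k.\tag{3.6}$$

(b) *If $z\in\mathbb C_+$ and $\operatorname{dist}(z,\Sigma)=e^{-\ell}\le\rho$, then $|\psi_y(z)|\le e^{-c|y|}$ for $|y|\ge C\ell$.*

*Proof.* (a) Let $E\in\Sigma$, let $z=E+i\epsilon$ with $\epsilon$ small, and put $n=\lfloor C_1^{-1}\ln(1/\epsilon)\rfloor$. If $p$ is a peak of $\psi(z)$, then $\zeta=\xi(z)+p\alpha$ is $n$-singular at $E$ by (3.5). The bounded solution of Section 2.2 provides a real $\zeta'$ that is also $n$-singular at $E$.

All three quantities in Lemma 3.2 are at least $L(z)/2\pi$. Hence $L(z)\le C\epsilon^c$. By the Thouless formula and $L(E)=0$,
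$$L(z)=\frac12\int\ln\Big(1+\frac{\epsilon^2}{(t-E)^2}\Big)d\mathcal N(t)\ge\frac{\ln2}2\big(\mathcal N(E+\epsilon)-\mathcal N(E-\epsilon)\big).$$
So $\mathcal N$ is Hölder continuous, which together with the Diophantine condition gives (3.6). It also gives $|\xi'(z)|\le C(\operatorname{Im}z)^{c-1}$, and hence the Hölder extension. The boundary values follow from the definition of $\xi$.

(b) Let $p$ be a peak, let $|y-p|\ge C\ell$, and put $n=\lfloor|y-p|/3\rfloor$. If $|\psi_y|\ge e^{-hn/40}$, Lemma 3.2 applies to $\xi(z)+p\alpha$ and $\xi(z)+y\alpha$. The first and third quantities there are at least $L(z)/\pi\ge ce^{-\ell}$, by (3.1). The second is at least $\kappa(6n)^{-\tau}$. For large $C$ this is a contradiction. Thus
$$|\psi_y|\le e^{-c|y-p|}\qquad\text{for }|y-p|\ge C\ell.$$

It remains to show that $|p|\le C\ell$. By the last bound, $F(\theta)=e^{2\pi ip\theta}\phi(\theta)$ is analytic and bounded by $e^{C\ell}$ in a strip $|\operatorname{Im}\theta|<c$. Also $\max_{\mathbb R}|F|\ge|\psi_p|=1$. After multiplying by a unimodular constant, we have $F(\theta_0)\ge1$ for some real $\theta_0$.

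The winding number of $F$ is $p$. Hence $\frac12\big(F(\theta)+\overline{F(\bar\theta)}\big)$, which equals $\operatorname{Re}F$ on $\mathbb R$, has at least $2|p|$ zeros in $[\theta_0,\theta_0+1]$. Map the strip conformally onto a disc, sending $\theta_0$ to the center. Jensen's formula then bounds the number of these zeros by $C\ell$. ∎

For $k\ne0$, let $E_k$ be an endpoint of $G_k$ and put $\xi_k=\xi(E_k)$. Then $\xi_k$ is real and $2\xi_k+k\alpha\in\mathbb Z$.

**Lemma 3.4.** *Let $K$ be large, $0<|k|\le K$, and let $z\in\mathbb C_+$ satisfy $\lambda^{2K}\le\operatorname{dist}(z,\Sigma)\le|z-E_k|\le\lambda^{K/2}$. Then*
$$\sum_{y\notin W}|\psi_y(z)|^2\le e^{-c\sqrt K},\qquad W=\{y:\min(|y|,|y-k|)\le C\sqrt K\}.$$

*Proof.* Put $n=\lfloor\sqrt K\rfloor$ and $z_1=E_k+ie^{-2C_1n}$. By Lemma 3.3(b), a peak $p$ of $\psi(z_1)$ satisfies $p=O(n)$. By (3.5), $\zeta=\xi(z_1)+p\alpha$ is $n$-singular at $z$.

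Lemma 3.3(b) handles the sites $|y|\ge CK$. It therefore suffices to show that $y\in W$ whenever $|y|\le CK$ and $|\psi_y(z)|\ge e^{-hn/40}$. For such $y$, the phase $\zeta'=\xi(z)+y\alpha$ is $n$-singular at $z$.

Both $\xi(z)$ and $\xi(z_1)$ lie within $e^{-cn}$ of $\xi_k$. Also, an integer $q=O(K)$ with $\|q\alpha\|\le Ce^{-cn}$ must vanish. So Lemma 3.2 shows that one of $y+p-k$, $y-p$, $2p-k$ is $O(n)$.

In the first two cases $y\in W$. In the third case $k=O(n)$, and we apply Lemma 3.2 with $\zeta$ and $\zeta'$ exchanged. Then one of $y+p-k$, $y-p$, $2y-k$ is $O(n)$, and again $y\in W$. ∎

## 4. Asymptotics of the spectral gaps

Theorem 1.4 follows from Propositions 4.1 and 4.3.

### 4.1. The upper bound

**Proposition 4.1.** *If $0<\beta<1/2$, then $\gamma_k\le2\lambda^{(1-\beta)|k|}$ for all large $|k|$.*

*Proof.* Suppose this fails for arbitrarily large $|k|$. Choose $E\in G_k$ with
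$$\operatorname{dist}(E,\Sigma)=|E-E_k|=\lambda^{(1-\beta)|k|}.$$
Write $\xi=\xi(E)$ and $L=L(E)$. By (3.1) and continuity, $L\ge\frac13\lambda^{(1-\beta)|k|}$.

Apply Lemma 3.4 with $K=|k|$ at $E+it$, and let $t\to0$ along a subsequence. We obtain a solution of $\widehat H_\xi\psi=E\psi$ with $\|\psi\|_\infty=1$ and a peak $p\in W$. Since $2\operatorname{Re}\xi+k\alpha\in\mathbb Z$, the sequence $\overline{\psi_{k-y}}$ solves the same equation. It has a peak at $k-p$.

Put $P=|k-2p|=|k|+O(\sqrt{|k|})$ and $\zeta=\xi+\min\{p,k-p\}\alpha$. Then
$$2\zeta+P\alpha\equiv-iL/\pi\pmod 1.$$
Let $n=2P$ and $q=\lfloor\beta P/2\rfloor$. We use (3.3) with the nodes $\zeta+j\alpha$ for $j\in J=[q-n,\,q+n+1]$. As $|k|\to\infty$ we may take $\sigma$ arbitrarily small in (3.4). The two peaks therefore give
$$|R_n(\zeta+j\alpha,E)|\le e^{o(n)}\lambda^{n-\min\{|j|,|j-P|\}},\qquad j\in J.$$
There are two kinds of terms in (3.3).

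- If $P-j\in J$, then $\min\{|j|,|j-P|\}\le P+q+1$. By Lemma 2.1 the denominator is at least $e^{-o(n)}L$.
- If $P-j\notin J$, then $j<0$, so $|j|\le n-q$. Now $l+j\ne P$ for every $l\in J$, and the denominator is at least $e^{-o(n)}$.

Hence $1\le e^{o(n)}\big(\lambda^{P-q}/L+\lambda^q\big)$. This gives $L\le\lambda^{(1-\beta/2)|k|}e^{o(|k|)}$, which contradicts the lower bound on $L$. ∎

### 4.2. Reduction of the product to one factor

Put $w_k(z)=1+\gamma_k/\operatorname{dist}(z,G_k)$. Since $|z-x_k|\le\max_\pm|z-E_k^\pm|$, the $k$-th factor in (2.3) lies between $w_k^{-1}$ and $w_k^{1/2}$. The prefactor is comparable to $w_0^{1/2}$ when $E_0^-\le\operatorname{Re}z\le E_0^+$ and $0\le\operatorname{Im}z\le1$. By continuity in $\theta$, we obtain for *every* $\theta$
$$|M_\theta(E+i\epsilon)|\le C\prod_{k\in\mathbb Z}w_k(E+i\epsilon)^{1/2},\qquad E\in\Sigma,\quad0<\epsilon\le1.\tag{4.1}$$

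Given a large $K$, write $A\lesssim B$ if $A\le e^{C(\ln K)^2}B$, and $A\approx B$ if $A\lesssim B\lesssim A$. By (3.6), the components of the sets $G_j$ with $|j|\le K$ are at mutual distance at least $4r_K$, where $r_K=cK^{-C}$. Call $z$ *good* if $\operatorname{dist}(z,G_j)\ge\lambda^{|j|/4}$ for all $|j|>K$.

**Lemma 4.2.** *If $z$ is good and $G_k$ is nearest to $z$ among the $G_j$ with $|j|\le K$, then $\prod_{j\ne k}w_j(z)\lesssim1$.*

*Proof.* Proposition 4.1 gives $\gamma_j\le C\lambda^{|j|/2}$. For $|j|>K$ we get $w_j\le1+C\lambda^{|j|/4}$. For the other $j\ne k$ we have $\operatorname{dist}(z,G_j)\ge2r_K$, so $w_j\le1+C\lambda^{|j|/2}/r_K$.

There are $O(\ln K)$ indices with $\lambda^{|j|/2}\ge r_K$, and each contributes at most $K^C$. The remaining factors have bounded product. ∎

### 4.3. The lower bound

**Proposition 4.3.** *For each $0<\beta<1$ there is $K_0$ such that $\gamma_k>\lambda^{(1+\beta)K}$ whenever $k\ne0$ and $K\ge\max\{|k|,K_0\}$.*

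*Proof.* Suppose that $\gamma_k\le\epsilon:=\lambda^{(1+\beta)K}$ with $K$ large. Put $z=E_k+i\epsilon$ and $\psi=\psi(z)$.

*Step 1: the phase is almost symmetric.* By (3.6), the points $E_k+it$ are good. So (4.1) and Lemma 4.2 give
$$|\xi'(E_k+it)|\le\sup_\theta|M_\theta(E_k+it)|\lesssim(1+\epsilon/t)^{1/2},\qquad0<t\le\epsilon.$$
Integrating in $t$, we find
$$\Delta:=|\xi(z)-\xi_k|\lesssim\epsilon,\qquad L(z)\le2\pi\Delta\lesssim\epsilon.\tag{4.2}$$

*Step 2: the eigenvector is almost even or almost odd.* The operator $\widehat H_{\xi_k}$ commutes with the reflection $y\mapsto k-y$. Write $\psi=u+v$, with $u$ even and $v$ odd under this reflection.

Lemma 3.4 gives $\|\psi\|_2^2\le CK$. Hence $(\widehat H_{\xi_k}-z)u$ and $(\widehat H_{\xi_k}-z)v$ have $\ell^2$ norm at most $C\sqrt K\Delta$. Summing Green's identity from $-\infty$ gives
$$|u_yv_{y+1}-u_{y+1}v_y|\le CK\Delta\qquad\text{for all }y.$$

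Let $a=\lfloor k/2\rfloor$, $U=|u_a|+|u_{a+1}|$ and $V=|v_a|+|v_{a+1}|$. If $k$ is odd, then $u_{a+1}=u_a$ and $v_{a+1}=-v_a$. If $k$ is even, then $v_a=0$ and $u_{a+1}=u_{a-1}$, so the equation at $a$ gives $|u_{a+1}|\le C|u_a|+CK\Delta$. In both cases the Wronskian bound at $y=a$ yields $UV\le CK\Delta$.

Every $y\in W$ is within $K/2+C\sqrt K$ of $a$. Variation of constants and (2.1) give
$$|u_y|\le\lambda^{-K/2}e^{o(K)}(U+\Delta),\qquad|v_y|\le\lambda^{-K/2}e^{o(K)}(V+\Delta).$$
Since $U,V\le2$, it follows from (4.2) that $|u_yv_y|\le\lambda^{\beta K}e^{o(K)}$ on $W$. The set $W$ is symmetric, so Lemma 3.4 controls $u$ and $v$ off $W$. Altogether,
$$\sum_y|u_yv_y|\le e^{-c\sqrt K}.$$

*Step 3: the contradiction.* The sequence $S_y=\sin2\pi(\xi_k+y\alpha)$ is odd under the reflection. Therefore $\sum S_y|\psi_y|^2=2\operatorname{Re}\sum S_yu_y\overline{v_y}$. Now (3.2) and (4.2) give
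$$\epsilon\le\epsilon\|\psi\|_2^2\le3L(z)\big(2e^{-c\sqrt K}+CK\Delta\big)\lesssim\epsilon\,e^{-c\sqrt K}.$$
This is false for large $K$. ∎

## 5. Exact local distribution of the spectral measure

Fix a large $K$ and put $\epsilon_K=\lambda^{K/12}$. Every $z$ with $\operatorname{Im}z\ge\epsilon_K$ is good. The real points that are not good have total measure at most $C\epsilon_K^3$. For $E\in\Sigma$ put
$$D_k=\operatorname{dist}(E,G_k),\qquad\Omega(E,\epsilon)=\max_{|k|\le K}\Big(1+\frac{\gamma_k}{\epsilon+D_k}\Big)^{1/2}.$$

### 5.1. The measure in terms of the gaps

**Proposition 5.1.** *Let $E\in\Sigma$, $\theta\in\mathbb R$ and $\epsilon_K\le\epsilon\le r_K$.*

(i) *We have $\mu_\theta(E-\epsilon,E+\epsilon)\lesssim\epsilon\,\Omega(E,\epsilon)$.*

(ii) *Let $I$ be $(E-\epsilon,E)$ or $(E,E+\epsilon)$. If $I$ meets no $G_j$ with $|j|\le K$, then $\mu_\theta(I)\ge\epsilon/2\pi$ and $\mu_\theta(I)\gtrsim\epsilon\,\Omega(E,\epsilon)$.*

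At least one of the two intervals satisfies the hypothesis of (ii), because the gaps are $4r_K$-separated and $E$ is not interior to any of them.

*Proof.* Part (i) follows from $\mu_\theta(E-\epsilon,E+\epsilon)\le2\epsilon|M_\theta(E+i\epsilon)|$, (4.1) and Lemma 4.2. Letting $K\to\infty$ in (i) shows that $\mu_\theta$ has no atoms. So $\mu_\theta(I)$ is continuous in $\theta$, and it suffices to prove (ii) when (2.2) and (2.3) hold.

The good points of $I$ lie in $\Sigma$ and fill at least half of $I$. By (2.2),
$$\mu_\theta(I)\ge\frac1\pi\int_{I\cap\Sigma}|M_\theta(t+i0)|\,dt\ge\frac\epsilon{2\pi}.$$
Let $k$ attain the maximum in $\Omega$. We may assume $D_k\le r_K$ and $\epsilon+D_k\le\gamma_k$, since otherwise $\Omega\lesssim1$. It is enough to show that
$$|M_\theta(t+i0)|\gtrsim\Big(\frac{\gamma_k}{\epsilon+D_k}\Big)^{1/2}\qquad\text{for good }t\in I.\tag{5.1}$$

At a good $t\in\Sigma$ with $0<\operatorname{dist}(t,G_k)\le2r_K$, Lemma 4.2 applies. The product (2.3) converges uniformly on the vertical segment above $t$, so it also holds at $t+i0$. If $k=0$, this gives (5.1) at once.

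Let $k\ne0$. Let $E_k$ be the endpoint of $G_k$ on the side of $I$, and put $x=|x_k-E_k|$. Consider good points $t$ outside $G_k$ on that side, with $d=|t-E_k|\le2r_K$. They lie in $\Sigma$, and for some $\Lambda=e^{C(\ln K)^2}$,
$$\Lambda^{-1}\frac{d+x}{\sqrt{d(d+\gamma_k)}}\le|M_\theta(t+i0)|\le\Lambda\frac{d+x}{\sqrt{d(d+\gamma_k)}}.\tag{5.2}$$

Enlarge $C$ so that $d_*=\gamma_k/(4\Lambda^2)\le r_K$. Since $\gamma_k\ge\epsilon_K$, the number $d_*$ is much larger than $\epsilon_K^3$. Hence some good $t$ with $d_*/2\le d\le d_*$ satisfies (2.2). At this point, $|M_\theta|\ge1$ and (5.2) give
$$d+x\ge\Lambda^{-1}\sqrt{d\gamma_k}\ge2d.$$
Thus $x\ge d_*/2\gtrsim\gamma_k$. For good $t\in I$ we have $d\le\epsilon+D_k\le\gamma_k$, so the lower bound in (5.2) gives (5.1). ∎

### 5.2. From distances to resonances

**Lemma 5.2.** *For $E\in\Sigma$, $|k|\le K$ and $\epsilon_K\le\epsilon\le r_K$,*
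$$\epsilon+D_k\approx\epsilon+\frac{d_k^2}{d_k+\gamma_k}.$$

*Proof.* Let $E'\in\Sigma$ be a point of $G_k$ nearest to $E$, and put $\nu=|\mathcal N(E)-\mathcal N(E')|$. Then $d_k=\min\{\nu,1-\nu\}$. For $k\ne0$ we have $1-\nu\ge\|k\alpha\|$. For $k=0$ we have $1-\nu\ge c$, since $E'$ is the nearer end of $\Sigma$. Hence $d_k\approx\nu$.

Put $\varphi(D)=\sqrt{D(D+\gamma_k)}$. The other gaps with labels $|j|\le K$ are at least $4r_K$ away from $E'$, so $\epsilon'\,\Omega(E',\epsilon')\approx\varphi(\epsilon')$. We apply Proposition 5.1 at $E'$ and average over $\theta$.

- Part (i), with $\epsilon'=D_k+\epsilon$, gives $\nu\lesssim\varphi(D_k+\epsilon)$. This bound is trivial if $\epsilon'>r_K$.
- If $D_k\ge\epsilon$, part (ii), with $\epsilon'=\min\{D_k,r_K\}$ and the interval from $E'$ towards $E$, gives $\nu\gtrsim\varphi(\epsilon')\approx\varphi(D_k)$.

Since $\varphi^{-1}(d)$ is comparable to $d^2/(d+\gamma_k)$, the lemma follows. ∎

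*Proof of Theorem 1.3.* Given a small $\epsilon$, take $K=\lceil12h^{-1}\ln(1/\epsilon)\rceil$. Then $\epsilon_K\le\epsilon\le r_K$ and $e^{C(\ln K)^2}=\epsilon^{-o(1)}$. Apply Proposition 5.1 and Lemma 5.2, treating $d_k\le\gamma_k$ and $d_k>\gamma_k$ separately. This gives
$$\mu_\theta(E-\epsilon,E+\epsilon)\approx\epsilon\max_{|k|\le K}\Big(1+\min\Big\{\Big(\frac{\gamma_k}\epsilon\Big)^{1/2},\frac{\gamma_k}{d_k}\Big\}\Big).$$
By Theorem 1.4, $\gamma_k=\lambda^{|k|}\epsilon^{o(1)}$ uniformly for $|k|\le K$. In the supremum of Theorem 1.3, the term $k=0$ is at least $1$ and the terms $|k|>K$ are at most $1$. The formula follows. ∎

## 6. Proof of the main theorem

### 6.1. Proof of Theorem 1.2

**Case 1: $E$ is not labelled and $\delta\ge h$.** There are infinitely many resonances. For $r<s$ we have $d_{\ell_r}+d_{\ell_s}\ge\kappa(2n_s)^{-\tau}$. Hence, for large $s$,
$$d_{\ell_r}\ge cn_s^{-\tau}\quad(r<s),\qquad\eta_sn_s\le C\ln n_{s+1}.\tag{6.1}$$
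In particular $b_s\to0$ along the indices with $\eta_s>h$.

Let $T=\ln(1/\epsilon)\in[hn_s,hn_{s+1}]$, and consider the supremum in Theorem 1.3. A non-resonant $k$ contributes at most $1$, and so does any $|k|\ge n_{s+1}$. By (6.1), the resonances $\ell_r$ with $r<s$ contribute at most $Cn_s^\tau=\epsilon^{-o(1)}$. Only $\ell_s$ remains, so
$$\mu_\theta(E-\epsilon,E+\epsilon)=\epsilon^{1+o(1)}\max\Big\{1,\ \min\big\{e^{(T-hn_s)/2},\,e^{(\eta_s-h)n_s}\big\}\Big\}.$$

If $\eta_s\le h$, the exponent is $1+o(1)$. Suppose $\eta_s>h$ and put $T_s=(2\eta_s-h)n_s$. Up to $o(1)$, the exponent is $\frac12+\frac{hn_s}{2T}$ for $T\le T_s$, and $1-(\eta_s-h)n_s/T$ for $T\ge T_s$. In the second range,
$$f(\epsilon)-\Big(1-\frac{(\eta_s-h)n_s}T\Big)=\frac{b_s}{1-b_s}\cdot\frac{T-T_s}T=o(1).$$
This proves (1).

**Case 2: $E$ is not labelled and $\delta<h$.** The lower bound is Proposition 5.1(ii).

For the upper bound, note that every $D_k$ is positive. Also $d_k\ge e^{-(\delta+o(1))|k|}$, which is exponentially larger than both $\gamma_k$ and $\lambda^{|k|}$. Lemma 5.2, with $K=12|k|$ and $\epsilon=\lambda^{|k|}$, therefore gives $D_k\ge e^{-(\delta+o(1))|k|}$. Hence $\sum_k\gamma_k/D_k<\infty$.

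By (4.1), $M_\theta(E+i\epsilon)$ is bounded uniformly in $\theta$ and $0<\epsilon\le1$. Thus $\mu_\theta(E-\epsilon,E+\epsilon)\le C\epsilon$.

**Case 3: $E\in G_k$ for some $k$.** Here $d_k=0$, and Theorem 1.3 gives the lower bound.

By (3.6) and Proposition 4.1, $\sum_{j\ne k}\gamma_j/D_j<\infty$. So (4.1) gives $|M_\theta(E+i\epsilon)|\le C(1+\gamma_k/\epsilon)^{1/2}$, and the upper bound follows. ∎

### 6.2. Proof of Theorem 1.1

Cases 2 and 3 are immediate. In Case 1, the maximum of $f$ on the $s$-th window is $1$. Its minimum is $1$ if $\eta_s\le h$, and $\eta_s/(2\eta_s-h)$ otherwise. Since $\delta>h_0$, we have $\limsup_s\eta_s=\delta$, and the result follows. ∎

## References

[AJ09] A. Avila, S. Jitomirskaya, *The Ten Martini Problem*, Ann. of Math. 170 (2009).

[AJ10] A. Avila, S. Jitomirskaya, *Almost localization and almost reducibility*, J. Eur. Math. Soc. 12 (2010).

[AJ11] A. Avila, S. Jitomirskaya, *Hölder continuity of absolutely continuous spectral measures for one-frequency Schrödinger operators*, Comm. Math. Phys. 301 (2011).

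[Av] A. Avila, *KAM, Lyapunov exponents, and the Spectral Dichotomy for typical one-frequency Schrödinger operators*, arXiv:2307.11071.

[BJ] J. Bourgain, S. Jitomirskaya, *Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential*, J. Stat. Phys. 108 (2002).

[Cr] W. Craig, *The trace formula for Schrödinger operators on the line*, Comm. Math. Phys. 126 (1989).

[DF] D. Damanik, J. Fillman, *One-Dimensional Ergodic Schrödinger Operators*, I and II, Graduate Studies in Mathematics, Amer. Math. Soc.

[Fu] A. Furman, *On the multiplicative ergodic theorem for uniquely ergodic systems*, Ann. Inst. H. Poincaré Probab. Statist. 33 (1997).

[GYZ] L. Ge, J. You, Q. Zhou, *Sharp spectral gaps, arithmetic localization, and reducibility via resonance analysis*, arXiv:2407.05490.

[Ji] S. Jitomirskaya, *Metal-insulator transition for the almost Mathieu operator*, Ann. of Math. 150 (1999).

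[JL] S. Jitomirskaya, W. Liu, *Universal reflective-hierarchical structure of quasiperiodic eigenfunctions and sharp spectral transition in phase*, J. Eur. Math. Soc. 26 (2024).

[JM] R. Johnson, J. Moser, *The rotation number for almost periodic potentials*, Comm. Math. Phys. 84 (1982).

[JS] S. Jitomirskaya, B. Simon, *Operators with singular continuous spectrum III. Almost periodic Schrödinger operators*, Comm. Math. Phys. 165 (1994).

[KN] L. Kuipers, H. Niederreiter, *Uniform Distribution of Sequences*, Wiley, 1974.

[LYZ] X. Li, J. You, Q. Zhou, *Exact local distribution of the absolutely continuous spectral measure*, arXiv:2407.09278.

[LYZZ] M. Leguil, J. You, Z. Zhao, Q. Zhou, *Asymptotics of spectral gaps of quasi-periodic Schrödinger operators*, Camb. J. Math. 12 (2024).

[Pu] J. Puig, *Cantor spectrum for the almost Mathieu operator*, Comm. Math. Phys. 244 (2004).

[Si] B. Simon, *Kotani theory for one dimensional stochastic Jacobi matrices*, Comm. Math. Phys. 89 (1983).

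[TK] C. Tang, M. Kohmoto, *Global scaling properties of the spectrum for a quasiperiodic Schrödinger equation*, Phys. Rev. B 34 (1986).

[WZ] Z. Wang, Q. Zhou, *Square-root profiles and sharp Fourier decay of quasiperiodic spectral measures*, arXiv:2610.18259.
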